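\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\title{Four-point obstructions to small hyperbolicity\\ in weakly modular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is $\delta$-hyperbolic if, on any four of its vertices, the largest of the three distance sums exceeds the second largest by at most $2\delta$. Dragan and Guarnera characterized the $\delta$-hyperbolic Helly graphs by three forbidden isometric subgraphs and related their hyperbolicity to the thinness of their intervals. We remove the Helly hypothesis. A weakly modular graph, or more generally a meshed graph, is $\delta$-hyperbolic if and only if it avoids an explicit finite list of four-point metrics of diameter at most $\lfloor 5\delta+2\rfloor$. This diameter is optimal for every half-integer $\delta$. The hyperbolicity of such a graph is at most its interval thinness, which is also optimal. Finally, the $\delta$-hyperbolic weakly modular graphs can be characterized by finitely many forbidden isometric subgraphs if and only if $\delta\le\frac12$.
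\end{abstract}

\section{Introduction}

The hyperbolicity $hb(G)$ of a graph $G$, introduced by Gromov \cite{Gro}, records how far the metric of $G$ is from a tree metric. It controls the error of fast algorithms for problems such as diameter and radius \cite{CDEHV}, so one would like to know what forces it to be large. For treewidth, the corresponding question is answered by the grid minor theorem \cite{RS}.

Dragan and Guarnera \cite{DG} gave an exact answer for Helly graphs. They described three families $H_1^k,H_2^k,H_3^k$ of subgraphs of the King-grid and proved the following for every Helly graph $G$ and integer $k\ge0$. One has $hb(G)\le k$ if and only if $G$ has no isometric $H_2^k$, and $hb(G)\le k+\frac12$ if and only if $G$ has no isometric $H_1^{k+1}$ or $H_3^k$. They also proved $\tau(G)\le 2hb(G)\le\tau(G)+1$, where $\tau(G)$ is the interval thinness. Their proofs first find four vertices with prescribed distances, and then use the Helly property to fill in a subgraph between them.

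We determine how much of this holds in weakly modular graphs. This class contains the Helly, median, modular, chordal and bridged graphs, and is contained in the class of meshed graphs. We show that the first step extends to all meshed graphs, and that the second fails in weakly modular graphs for every $\delta\ge1$. The obstructions in the first step are four-point metrics which we call \emph{frames}. Theorems \ref{thm:thin}, \ref{thm:frames} and \ref{thm:nolist} give the following.

\begin{theorem}\label{thm:main}
Let $\delta\ge0$ be an integer or a half-integer.
\begin{enumerate}
\item[(i)] A meshed graph is $\delta$-hyperbolic if and only if it contains no frame from the finite list $\mathcal F_{2\delta+1}$ of Section \ref{sec:frames}. These frames have diameter at most $\lfloor5\delta+2\rfloor$. If $\delta$ is a half-integer, no smaller diameter suffices, even for weakly modular graphs.
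\item[(ii)] Every meshed graph satisfies $hb(G)\le\tau(G)$. For every integer $t\ge1$, some weakly modular graph has $hb(G)=\tau(G)=t$.
\item[(iii)] The $\delta$-hyperbolic graphs are characterized among weakly modular graphs by finitely many forbidden isometric subgraphs if and only if $\delta\le\frac12$.
\end{enumerate}
\end{theorem}

For Helly graphs only three kinds of frames are needed, and they give back the theorem of \cite{DG} (see Corollary \ref{cor:helly}). Part (iii) holds in a strong form: there are weakly modular graphs of arbitrarily large hyperbolicity in which all isometric subgraphs up to any prescribed order are $3$-hyperbolic.

Beyond Helly graphs, approximate results were known. Let $\mu(G)$ be the largest side of a metric triangle. Chalopin, Chepoi, Hirai and Osajda \cite{CCHO} showed that a weakly modular graph is $O(\mu+\nu)$-hyperbolic, where $\nu$ is the largest side of an isometric square grid. Dragan, Ducoffe, Habib and Viennot \cite{DDHV} extended the inequality $2hb\le\tau+1$ to pseudo-modular graphs. They also proved $hb\le\frac{\tau}{2}+2\mu$ for all graphs, and improved this when the metric triangles are equilateral. The part $2hb\le\tau+\mu$ of our Theorem \ref{thm:thin} is an estimate of that kind, and we do not claim it as new. It does not give (ii), since our extremal examples have $\mu\ge2\tau$.

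Exact characterizations have mostly concerned $\delta=\frac12$. Brinkmann, Koolen and Moulton \cite{BKM} treated chordal graphs, and Koolen and Moulton \cite{KM} treated bridged graphs. Bandelt and Chepoi \cite{BC03} proved that a graph is $\frac12$-hyperbolic if and only if its disks are convex and it contains none of six specific graphs as an isometric subgraph. The positive half of (iii) follows from their theorem. The negative half uses the digraphs of Anbalagan et al.\ \cite{AHLNVW}, which rest on a theorem of Haight \cite{Hai}.

\section{Preliminaries}

Graphs are finite, simple and connected, and $|xy|$ denotes the distance between $x$ and $y$. A subgraph is \emph{isometric} if it preserves distances. The \emph{interval} $I(x,y)$ is the set of vertices on shortest $(x,y)$-paths. A \emph{slice} of $I(x,y)$ consists of its vertices at one fixed distance from $x$. The \emph{interval thinness} $\tau(G)$ is the largest diameter of a slice.

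Three vertices form a \emph{metric triangle} if any two of the three intervals between them meet only in their common end. Every triple $x,y,z$ has a \emph{quasi-median}. This is a metric triangle $x',y',z'$ with $|xy|=|xx'|+|x'y'|+|y'y|$, and likewise for the other two pairs.

A graph is \emph{weakly modular} if any two distinct vertices $x,y$ at the same distance $m$ from a vertex $z$ have a common neighbor at distance $m-1$ from $z$ in each of the following cases:
\begin{itemize}
\item $x$ and $y$ are adjacent (the \emph{triangle condition});
\item $x$ and $y$ are not adjacent and have a common neighbor at distance $m+1$ from $z$ (the \emph{quadrangle condition}).
\end{itemize}
A graph is \emph{meshed} if, for every $z$, any two vertices $x,y$ at distance two have a common neighbor $w$ with $2|zw|\le|zx|+|zy|$. It is \emph{bridged} if all its isometric cycles are triangles.

We use the following standard facts \cite{BC08,CCHO}. Helly graphs are pseudo-modular, and pseudo-modular graphs are weakly modular with $\mu\le1$. Bridged graphs, including the triangular grid, are weakly modular. Weakly modular graphs are meshed, and all metric triangles of a meshed graph are equilateral.

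For an ordered quadruple $Q=(a,b,c,d)$ put
\[
X=|ac|+|bd|-|ab|-|cd|,\qquad Y=|ac|+|bd|-|ad|-|bc|.
\]
The \emph{defect} of $Q$ is $\min\{X,Y\}$, so $2hb(G)$ is the largest defect in $G$. We call $|ac|,|bd|$ the \emph{diagonals} of $Q$ and the other four distances its \emph{sides}. Put $k_a=|ab|+|ad|-|bd|\ge0$, and define $k_b,k_c,k_d$ cyclically. Then
\begin{equation}\label{eq:dist}
2|ab|=k_a+k_b+Y,\qquad 2|ad|=k_a+k_d+X,\qquad 2|ac|=k_a+k_c+X+Y.
\end{equation}
Rotating $Q$ exchanges $X$ and $Y$ and gives the formulas for the other distances. In particular, the defect is at most each diagonal.

Let $r\ge1$. Among the quadruples of defect at least $r$, take those with the smallest perimeter (sum of sides), and among these the ones with the smallest sum of diagonals. We call them \emph{$r$-minimal}.

\begin{lemma}\label{lem:tight}
In an $r$-minimal quadruple, $I(a,b)\cap I(a,d)=\{a\}$, and likewise at $b$, $c$ and $d$.
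\end{lemma}
\begin{proof}
Otherwise the intersection contains a neighbor of $a$. Replacing $a$ by it lowers $|ab|$ and $|ad|$ by one and $|ac|$ by at most one. The perimeter drops and the defect does not. \qed
\end{proof}

\begin{lemma}\label{lem:corner}
Let $I(a,b)\cap I(a,d)=\{a\}$ and $k=|ab|+|ad|-|bd|$.
\begin{enumerate}
\item[(a)] If all metric triangles are equilateral, there is a metric triangle $a,u,v$ of side $k$ with $u\in I(a,b)\cap I(b,d)$ and $v\in I(a,d)\cap I(b,d)$. Hence $k\le\mu(G)$ and $|bd|\ge\max\{|ab|,|ad|\}$.
\item[(b)] If $G$ is meshed, there is a shortest $(a,b)$-path whose first $k+1$ vertices are at distance $|ad|$ from $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A quasi-median of $a,b,d$ has the form $a,u,v$, and its side is $|au|+|av|-|uv|=k$. Thus $k\le\min\{|ab|,|ad|\}$, which is the last inequality.

(b) Choose a shortest path $a=x_0,\dots,x_m=b$ minimizing $\sum_i|dx_i|$. As $G$ is meshed, the increments of the sequence $|dx_i|$ are nondecreasing. The first is not $-1$, since $x_1\notin I(a,d)$. So they are a run of zeros followed by a run of ones, and the number of zeros is $m-(|bd|-|ad|)=k$. \qed
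\end{proof}

Our examples come from a generalization of the Johnson graphs. For a finite poset $\Pi$, let $L(\Pi,n)$ be the graph on the $n$-element down-sets of $\Pi$, two of them being adjacent if they differ by one exchange.

\begin{lemma}\label{lem:level}
The distance between $A$ and $B$ in $L(\Pi,n)$ is $|A\setminus B|$, and $L(\Pi,n)$ is weakly modular.
\end{lemma}
\begin{proof}
To move from $A$ towards $B$, delete a maximal element of $A\setminus B$ and add a minimal element of $B\setminus A$. This gives the distance.

Let $A,A'$ be adjacent and equidistant from $Z$. The two elements in which they differ are both in $Z$ or both outside $Z$. In the first case, delete from $A\cup A'$ a maximal element of $(A\cup A')\setminus Z$. In the second, add to $A\cap A'$ a minimal element of $Z\setminus(A\cap A')$. The result is a common neighbor closer to $Z$.

Let $A'$ and $A''$ be nonadjacent neighbors of $A$, both closer to $Z$. They arise from $A$ by two disjoint exchanges. Performing both exchanges gives $(A'\cap A'')\cup(A'\cap Z)\cup(A''\cap Z)$. This is a down-set, and it satisfies the quadrangle condition. \qed
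\end{proof}

Given a quadruple $(A,B,C,D)$ in $L(\Pi,n)$, call an element of $\Pi$ an \emph{$X$-element} if it lies in exactly $A,B$ or in exactly $C,D$. Call it a \emph{$Y$-element} if it lies in exactly $A,D$ or in exactly $B,C$. Let $N_X$ and $N_Y$ be the numbers of elements of the two kinds.

\begin{lemma}\label{lem:count}
We have $X\le N_X$ and $Y\le N_Y$. For any $X$-element and any $Y$-element, one of the four sets contains both and another contains neither. The two elements are incomparable, so no chain of $\Pi$ carries both kinds.
\end{lemma}
\begin{proof}
The distance is half the size of the symmetric difference. Hence an element contributes $1$ to $X$ if it is an $X$-element, $-1$ if it lies in exactly $A,C$ or exactly $B,D$, and $0$ otherwise. The same holds for $Y$. For an $X$-element and a $Y$-element, all four patterns of membership occur among $A,B,C,D$, which gives the rest. \qed
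\end{proof}

\section{Thinness of intervals bounds the hyperbolicity of a meshed graph}\label{sec:thin}

If $u,v$ lie in one slice of $I(x,y)$, then $(x,u,y,v)$ has defect $|uv|$. This is the well-known inequality $\tau(G)\le2hb(G)$. For the converse we look at the vertex of a minimal quadruple that carries the largest triangle.

\begin{lemma}\label{lem:upper}
If all metric triangles of $G$ are equilateral, then $2hb(G)\le\tau(G)+\min\{\tau(G),\mu(G)\}$.
\end{lemma}
\begin{proof}
Let $r=2hb(G)\ge1$ and $t=\lceil r/2\rceil$. Take an $r$-minimal quadruple, rotated so that $k_a$ is the largest of $k_a,k_b,k_c,k_d$. By Lemma \ref{lem:tight} and Lemma \ref{lem:corner}(a), applied at $b$, there is a vertex $u\in I(a,b)\cap I(a,c)$ with $|bu|=k_b$. By (\ref{eq:dist}),
\[
|au|=|ab|-k_b=\tfrac12(k_a-k_b+Y)\ge r/2 .
\]
So some $x\in I(a,b)\cap I(a,c)$ has $|ax|=t$. The same argument at $d$ gives $y\in I(a,d)\cap I(a,c)$ with $|ay|=t$. These two vertices lie in one slice of $I(a,c)$, so $\tau(G)\ge|xy|$.

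Since $I(a,x)\cap I(a,y)=\{a\}$, Lemma \ref{lem:corner}(a) gives $|xy|\ge t$. Also $|xy|\ge|bd|-|bx|-|dy|=2t-k_a\ge2t-\mu(G)$. Hence $r\le2t\le\tau(G)+\min\{\tau(G),\mu(G)\}$. \qed
\end{proof}

We now define the graphs which show that our bounds are optimal. Fix integers $0\le\ell<t$. Let $\Pi$ consist of eight chains, indexed by $\mathbb Z_8$. The even chains, called \emph{corners}, have $3t$ elements each. The odd chains, called \emph{sides}, have $t$ elements each. Side $i$ is \emph{incident} with the corners $i\pm1$. It lies entirely below the other two corners, and there are no further relations between different chains. Put
\[
\Omega_{t,\ell}=L(\Pi,4t+\ell).
\]
Describe a down-set by a vector $z$, where $z_j$ counts the elements \emph{present} in a corner $j$, and $z_i$ counts the elements \emph{missing} from a side $i$. The vertices of $\Omega_{t,\ell}$ are then the nonnegative integer vectors with $z_i\le t$ for odd $i$ and
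\begin{equation}\label{eq:omega}
\sum_{j\text{ even}}z_j=\ell+\sum_{i\text{ odd}}z_i,\qquad z_iz_j=0\ \text{ if side $i$ is not incident with corner $j$}.
\end{equation}
The distance is half the $\ell_1$-distance. For even $j$, the \emph{tip} $w_j$ is the vertex with $z_j=\ell+2t$, $z_{j-1}=z_{j+1}=t$ and all other coordinates zero. In the quadruple $(w_0,w_2,w_4,w_6)$, consecutive tips are at distance $\ell+3t$ and opposite tips are at distance $\ell+4t$. Its defect is therefore $2t$.

\begin{lemma}\label{lem:cone}
$\tau(\Omega_{t,0})\le t$.
\end{lemma}
\begin{proof}
Let $e_i$ be the unit vectors. By (\ref{eq:omega}), every vertex has the form $\alpha e_{i-1}+(\alpha+\beta)e_i+\beta e_{i+1}$ with $0\le\alpha,\beta\le t$. We say that it lies in \emph{sector} $i$. A vertex belongs to $I(p,q)$ exactly when each of its coordinates lies between those of $p$ and $q$. Shift and reflect the indices, possibly changing their parity, so that $p$ lies in sector $0$ with parameters $\alpha,\beta$, and $q$ lies in a sector $m\in\{0,\dots,4\}$ with parameters $\alpha',\beta'$.

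If $m\le3$, only $z_{-1},\dots,z_4$ can be nonzero on $I(p,q)$. Put $f=z_2-z_{-1}$ and $g=z_4-z_1$. Then $z_3-z_0=f+g$. Since $z_iz_{i+3}=0$ always, the distance on $I(p,q)$ is
\[
\tfrac12\bigl(|\Delta f|+|\Delta g|+|\Delta f+\Delta g|\bigr).
\]
This is the metric of the triangular grid. There an interval is a parallelogram, and its slices have diameter at most the smallest of these three differences between its ends.

\smallskip\noindent\emph{Case $m\le2$.} At both $p$ and $q$ we have $g=-z_1$ and $0\le z_1\le t$. (For $m=1$ this needs chain $1$ to be a side, which we arrange by exchanging $p$ and $q$ if necessary.) So the slices have diameter at most $t$.

\smallskip\noindent\emph{Case $m=3$.} On $I(p,q)$ we have $-\alpha\le f\le\alpha'$ and $-\beta\le g\le\beta'$. A slice is given by $f+g=\lambda$, and on it the distance is $|\Delta f|=|\Delta g|$. No vertex has $f<0<g$, because $z_{-1}z_4=0$. Hence $-\beta\le g\le0$ on the slice if $\lambda\le0$, and $0\le f\le\alpha'$ if $\lambda\ge0$. The diameter is at most $t$.

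\smallskip\noindent\emph{Case $m=4$.} Every vertex of $I(p,q)$ lies in sector $0$ or in sector $4$. So each slice is a slice of $I(p,\mathbf 0)$ or of $I(\mathbf 0,q)$, and the case $m=0$ applies. \qed
\end{proof}

The tips give $hb(\Omega_{t,0})\ge t$. Together with Lemmas \ref{lem:level}, \ref{lem:upper} and \ref{lem:cone}, this proves the following.

\begin{theorem}\label{thm:thin}
If all metric triangles of $G$ are equilateral, in particular if $G$ is meshed, then
\[
\tau(G)\le2hb(G)\le\tau(G)+\min\{\tau(G),\mu(G)\}.
\]
For every $t\ge1$, the weakly modular graph $\Omega_{t,0}$ has $hb=\tau=t$.
\end{theorem}

\section{Finitely many frames are the only obstructions in meshed graphs}\label{sec:frames}

Let $r\ge1$, and let $k_1,\dots,k_4$ be nonnegative integers with $k_i+k_{i+1}\equiv r\pmod2$, indices being taken modulo $4$. The \emph{frame} $F_r(k_1,k_2,k_3,k_4)$ is the metric on four points $v_1,\dots,v_4$ given by
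\[
|v_iv_{i+1}|=\frac{k_i+k_{i+1}+r}{2},\qquad |v_iv_{i+2}|=r+\frac{k_i+k_{i+2}}{2}.
\]
Its defect is $r$. A graph \emph{contains} the frame if four of its vertices have these distances. Frames generalize the distance-preserving subgraphs of \cite{DG}, in which every $k_i$ is $0$ or $1$.

Let $\mathcal F_r$ consist of all frames $F_r(k_1,k_2,k_3,k_4)$ with every $k_i<3r/2$, together with $F_{r+1}(0,0,0,0)$ if $r$ is odd. Every member of $\mathcal F_r$ has diameter less than $5r/2$.

\begin{lemma}\label{lem:reduce}
In a meshed graph, every $r$-minimal quadruple is a frame from $\mathcal F_r$ with all $k_i\le\mu(G)$.
\end{lemma}
\begin{proof}
Let $Q=(a,b,c,d)$ be $r$-minimal. By Lemma \ref{lem:tight}, Lemma \ref{lem:corner} applies at each of its vertices. In particular $k_a,k_b,k_c,k_d\le\mu(G)$.

First we show that $K:=k_a<3r/2$; the other three bounds follow by rotation. Suppose not, and put $j=\lceil r/2\rceil$, so that $K\ge r+j$. Take the metric triangle $a,u,v$ of side $K$ from Lemma \ref{lem:corner}(a). Lemma \ref{lem:corner}(b), applied to $a,u,v$, gives $x\in I(a,u)$ with $|ax|=j$ and $|xv|=K$. Now $I(a,v)\cap I(a,x)=\{a\}$ and $|av|+|ax|-|vx|=j$. A second application therefore gives $y\in I(a,v)$ with $|ay|=|xy|=j$. By Lemma \ref{lem:corner}(a), applied to $a,u,y$, we have $|uy|\ge K$.

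The quadruple $(u,v,y,x)$ has sides $K$, $K-j$, $j$, $K-j$, and both diagonals are at least $K$. Its defect is at least $\min\{K-j,2j\}\ge r$, and its perimeter is $3K-j$. The perimeter of $Q$ is at least $|ab|+|ad|+|bd|\ge3K$, a contradiction.

It remains to determine $X$ and $Y$.

\smallskip\noindent\emph{Case 1: one of $k_a,k_b,k_c,k_d$ is positive, say $k_a$.} By Lemma \ref{lem:corner}(b), $a$ has a neighbor $a'$ with $|a'b|=|ab|-1$ and $|a'd|=|ad|$. Replacing $a$ by $a'$ lowers the perimeter, does not lower $X$, and lowers $Y$ by at most one. So $Y=r$. Moving $a$ towards $d$ instead gives $X=r$. By (\ref{eq:dist}), $Q$ is the frame $F_r(k_a,k_b,k_c,k_d)$.

\smallskip\noindent\emph{Case 2: $k_a=k_b=k_c=k_d=0$.} Then $X=2|ad|$ and $Y=2|ab|$ are even, and $b\in I(a,c)$. Replace $a$ by a neighbor in $I(a,b)$. Both $|ab|$ and $|ac|$ drop by one, and $|ad|$ grows by at most one. So $X$ is unchanged, $Y$ drops by at most two, the perimeter does not grow, and the sum of the diagonals drops. Minimality gives $Y\le r+1$, and symmetrically $X\le r+1$. Hence $X=Y=2\lceil r/2\rceil$, and $Q$ is the frame $F_{2\lceil r/2\rceil}(0,0,0,0)\in\mathcal F_r$. \qed
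\end{proof}

The next lemma shows that the bound $k_i<3r/2$ cannot be lowered for even $r$. Indeed, the tips of $\Omega_{t,t-1}$ form the frame $F_{2t}(3t-1,3t-1,3t-1,3t-1)$.

\begin{lemma}\label{lem:unique}
Let $0\le\ell<t$. Every quadruple of $\Omega_{t,\ell}$ with defect at least $2t$ consists of the four tips.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:count}, $N_X,N_Y\ge2t$, and each chain carries at most one kind of element. The same lemma and (\ref{eq:omega}) give three rules.
\begin{enumerate}
\item[(R1)] If two corners carry different kinds, they carry at most $\ell+t$ such elements in total, and at most $\ell$ if they are opposite. Indeed, one of the four down-sets contains all these elements. In it, only a side incident with both corners can have $z_i>0$.
\item[(R2)] A side carrying one kind is incident with every corner carrying the other kind. This follows from incomparability.
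\item[(R3)] Opposite sides do not carry different kinds. Otherwise one of the down-sets misses an element of each, which (\ref{eq:omega}) forbids.
\end{enumerate}
Let $P$ and $R$ be the sets of corners carrying $X$-elements and $Y$-elements, respectively.

\smallskip\noindent\emph{Case 1: $P=R=\emptyset$.} All $4t$ elements of the sides are $X$- or $Y$-elements. So each side is contained in two of the down-sets and is disjoint from the other two. No down-set misses two opposite sides, so each misses exactly two consecutive sides and is a tip. The four down-sets are distinct, as the defect is positive.

\smallskip\noindent\emph{Case 2: exactly one of $P,R$ is empty.} We may assume $0\in P$ and $R=\emptyset$. By (R2) and $N_Y\ge2t$, the $Y$-elements are exactly the elements of the sides $1$ and $-1$. By (R2) and (R3), all $X$-elements lie in corner $0$. One of the down-sets contains all of them together with the top element of side $1$. It has $z_1=0$, so $N_X\le z_0\le\ell+t<2t$, a contradiction.

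\smallskip\noindent\emph{Case 3: $P$ and $R$ are nonempty.} At most two sides carry $X$- or $Y$-elements. Indeed, among three such sides two would be opposite. By (R3) they would carry the same kind, and by (R2) they would be incident with a common corner. By symmetry we may assume $|P|\le|R|$ and $0\in P$.
\begin{itemize}
\item If $|P|=|R|=1$, then (R1) gives $N_X+N_Y\le\ell+3t<4t$.
\item Let $|P|=1$ and $|R|\ge2$. If $4\in R$, then corner $0$ carries at most $\ell$ of the $X$-elements, and by (R2) at most one side carries any. If $4\notin R$, then $R=\{2,6\}$, corner $0$ carries at most $\ell+t$ of them, and no side carries any. In both cases $N_X\le\ell+t<2t$.
\item Let $|P|=|R|=2$. If $P=\{0,4\}$, then no side carries either kind, and (R1) gives $N_X+N_Y\le2(\ell+t)$. Otherwise each corner in $P$ is opposite to a corner in $R$, and $N_X+N_Y\le2\ell+2t$. Both bounds are less than $4t$.
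\end{itemize}
Each possibility contradicts $N_X,N_Y\ge2t$. \qed
\end{proof}

\begin{theorem}\label{thm:frames}
Let $G$ be a meshed graph and let $\delta\ge0$ be an integer or a half-integer. The following are equivalent:
\begin{enumerate}
\item[(a)] $hb(G)\le\delta$;
\item[(b)] every quadruple of diameter at most $\lfloor5\delta+2\rfloor$ has defect at most $2\delta$;
\item[(c)] $G$ contains no frame from $\mathcal F_{2\delta+1}$ with all $k_i\le\mu(G)$.
\end{enumerate}
If $\delta$ is a half-integer, the diameter in (b) cannot be lowered, even for weakly modular graphs.
\end{theorem}
\begin{proof}
Clearly (a) implies (b). The frames in $\mathcal F_{2\delta+1}$ have defect greater than $2\delta$ and diameter less than $5\delta+\frac52$, so (b) implies (c). Lemma \ref{lem:reduce} shows that (c) implies (a).

Let $\delta=t-\frac12$. By Lemma \ref{lem:unique}, the only four vertices of $\Omega_{t,t-1}$ with defect greater than $2\delta$ are the tips. Their diameter is $5t-1=\lfloor5\delta+2\rfloor$. \qed
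\end{proof}

Some hypothesis on $G$ is needed here, since a long cycle has large hyperbolicity while its quadruples of small diameter lie on shortest paths. When $\mu(G)\le1$, parity leaves very few frames.

\begin{corollary}\label{cor:helly}
Let $G$ be a meshed graph with $\mu(G)\le1$, for instance a pseudo-modular graph, and let $k\ge0$ be an integer.
\begin{itemize}
\item $hb(G)\le k$ if and only if $G$ contains neither $F_{2k+1}(1,0,1,0)$ nor $F_{2k+2}(0,0,0,0)$.
\item $hb(G)\le k+\frac12$ if and only if $G$ contains neither $F_{2k+2}(0,0,0,0)$ nor $F_{2k+2}(1,1,1,1)$.
\end{itemize}
\end{corollary}

These three frames are the metrics on the extreme vertices of $H_2^k$, $H_1^{k+1}$ and $H_3^k$. Filling them in with the Helly property as in \cite{DG}, and noting that $H_1^{k+1}$ contains $H_2^k$, one recovers the theorem of Dragan and Guarnera.

\section{No finite list of isometric subgraphs suffices in weakly modular graphs}\label{sec:nolist}

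We now show that frames cannot in general be filled in by isometric subgraphs of bounded order. We replace each vertex of a piece of the triangular grid by a large clique. We then add enough edges to satisfy the triangle and quadrangle conditions, but so few that no small set of vertices is closed under shortest paths.

Fix integers $r\ge3$ and $N\ge1$. Let $T$ be the rhombus $\{0,\dots,r\}^2$ in the triangular grid, where two points are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. We call its vertices \emph{positions}. The map $(i,j)\mapsto(i,j,2r-i-j)$ identifies $T$ with $L(\Pi,2r)$, where $\Pi$ consists of three incomparable chains $\Pi_1,\Pi_2,\Pi_3$ with $r$, $r$ and $2r$ elements.

\begin{lemma}\label{lem:rhombus}
We have $hb(T)=r/2$, and every quadruple of $T$ with defect at least $r$ consists of the four corners of the rhombus.
\end{lemma}
\begin{proof}
The corners have defect $r$. Take any quadruple with defect at least $r$, so that $N_X,N_Y\ge r$. If $\Pi_3$ carries neither kind of element, then $\Pi_1$ consists entirely of one kind and $\Pi_2$ of the other. All four positions then lie in $\{0,r\}^2$.

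Otherwise we may assume that $\Pi_3$ carries $\lambda\ge1$ $Y$-elements and $\Pi_1$ carries $\alpha\ge1$ $X$-elements. One of the down-sets contains all of these and another contains none. The two down-sets have the same size, so they differ in at least $\alpha+\lambda$ elements of $\Pi_2$. Hence $\alpha+\lambda\le r$. As $\Pi_2$ carries at most one kind, either $N_X=\alpha<r$ or $N_Y=\lambda<r$, a contradiction. \qed
\end{proof}

A \emph{pattern} at a position $n$ is a triple $(p,q,s)$ of neighbors of $n$ in $T$ such that $p$ and $q$ are equal or adjacent, and $s$ is at distance two from both. Every position except $(0,0)$ and $(r,r)$ has a pattern. We need three elementary properties of $T$.
\begin{enumerate}
\item[(T1)] If $p,n,s$ are consecutive on a grid line, then $n$ is the only common neighbor of $p$ and $s$. Two distinct neighbors of a position that are both closer to another position are adjacent.
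\item[(T2)] The entries of a pattern at $n$ lie on at most two of the three grid lines through $n$. If two entries are adjacent, they are the first two, and all three entries are distinct.
\item[(T3)] Every edge and every triangle of $T$ has a vertex $n$ with a neighbor at distance two from all its other vertices.
\end{enumerate}
For (T3), take an end of the edge that is not a corner, or a vertex of the triangle that is interior to $T$. Only the triangles at $(0,0)$ and $(r,r)$ have no interior vertex, and there we take $n=(1,0)$ and $n=(r-1,r)$.

Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHLNVW} proved that, for all $k$ and $l$, some finite digraph has no directed cycle of length less than $k$ while every set of at most $l$ vertices has a common in-neighbor. Let $D$ be such a digraph for $k=N+1$ and $l=3$.

A \emph{name} over a position $n$ is a triple $(n,\theta,v)$, where $\theta$ is a pattern at $n$ and $v\in V(D)$. We call $v$ its \emph{height}. Each of $(0,0)$ and $(r,r)$ gets a single name, of arbitrary height and with no pattern. Define a graph $G$ as follows.
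\begin{itemize}
\item A vertex over $n$ consists of its own name $(n,(p,q,s),v)$ and a list of three names, over $p$, $q$ and $s$ respectively, whose heights are out-neighbors of $v$. Over each of $(0,0)$ and $(r,r)$ there is a single vertex, with an empty list.
\item A vertex $y$ is a \emph{parent} of $x$ if the name of $y$ is in the list of $x$.
\item Two distinct vertices are adjacent if they lie over the same position, or if one is a parent of the other.
\end{itemize}
Any three heights have a common in-neighbor. So there are vertices over every position, and $G$ has the following extension property.
\begin{enumerate}
\item[(E)] If $(p,q,s)$ is a pattern at $n$, then any vertices $x,y,z$ over $p,q,s$ have a common neighbor over $n$. Here $x=y$ is allowed.
\end{enumerate}

\begin{lemma}\label{lem:blowup}
If two positions are at distance $m\ge2$, then any two vertices over them are at distance $m$. If they are adjacent, the distance is at most $2$. The graph $G$ is weakly modular.
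\end{lemma}
\begin{proof}
The projection to $T$ does not increase distances. For $m=2$ the first claim is (E). For $m\ge3$, let $s,n,n'$ be the first three positions of a shortest path between the two positions. By (E) for the pattern $(s,s,n')$, every vertex over $s$ has a neighbor over $n$, and induction applies.

Next, let the positions of $x,y,z$ be the vertices of an edge or a triangle, and choose $n$ as in (T3). At most two of $x,y,z$ are not over $n$, and by (E) these have a common neighbor over $n$. Thus
\begin{equation}\label{eq:clique}
\text{some vertex is equal or adjacent to each of $x$, $y$ and $z$.}
\end{equation}
This proves the second claim.

Now let $x,y,z$ and $m\ge2$ be as in the triangle or the quadrangle condition (the case $m=1$ is trivial), and let $p,q,s$ be the positions of $x,y,z$. In the quadrangle condition, the given common neighbor lies over a position at distance $m+1$ from $s$. So there $|sp|=|sq|=m$, and (T1) applies. In both conditions, therefore, $p$ and $q$ are equal or adjacent.

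Suppose that $|sp|=|sq|=m$. As $T$ is weakly modular, $p$ and $q$ have a common neighbor $n$ with $|sn|=m-1$. Let $n'$ be a neighbor of $n$ with $|sn'|=m-2$. Then $(p,q,n')$ is a pattern at $n$. Apply (E) to $x$, $y$ and a vertex over $n'$, taking $z$ itself if $m=2$. We obtain a common neighbor of $x$ and $y$ at distance $m-1$ from $z$.

Otherwise $x$ and $y$ are adjacent, $m=2$, and we may assume $|sp|=1$. If $|sq|=2$, then (E) gives a common neighbor of $y$ and $z$ over $p$, and it is adjacent to $x$. If $|sq|=1$, then (\ref{eq:clique}) gives a common neighbor of $x$, $y$ and $z$. \qed
\end{proof}

A quadruple of $G$ with defect at least $3$ has diagonals at least $3$. Projection to $T$ preserves these diagonals and does not increase the sides. Hence
\begin{equation}\label{eq:proj}
\text{projection to $T$ does not decrease a defect that is at least $3$.}
\end{equation}
Vertices over the four corners have defect $r$, so Lemma \ref{lem:rhombus} gives $hb(G)=r/2$.

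From now on, $S$ is an isometric subgraph of $G$ with at most $N$ vertices, and $\bar S$ is the subgraph of $T$ induced by their positions. By Lemma \ref{lem:blowup}, $\bar S$ is isometric in $T$. In particular, it contains every segment of a grid line whose ends it contains. Lemma \ref{lem:blowup} and (T1) also give the following.
\begin{enumerate}
\item[(S1)] If $p,n,s$ are consecutive on a grid line, then any two vertices of $S$ over $p$ and $s$ have a common neighbor in $S$ over $n$.
\end{enumerate}
The heights occurring in $S$ induce an acyclic subdigraph of $D$. Numbering them in topological order gives a function $h$ on $S$, depending only on the height, with this property.
\begin{enumerate}
\item[(S2)] If $x,y\in S$ are adjacent and lie over different positions, then $h(x)\ne h(y)$, and the one with the smaller value is a parent of the other.
\end{enumerate}

\begin{lemma}\label{lem:disk}
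$\bar S$ contains no disk of radius $2$ of the triangular grid.
\end{lemma}
\begin{proof}
Suppose that it contains such a disk, with center $o$. Let $U$ consist of $o$ and its six neighbors. Choose $x\in S$ over a position $p\in U$ with $h(x)$ as large as possible. On each of the three grid lines through $p$ there is a neighbor $n\in U$ of $p$, and the next position on that line lies in the disk. By (S1), $x$ has a neighbor in $S$ over $n$, and by (S2) this neighbor is a parent of $x$. So the pattern of $x$ meets all three lines, contrary to (T2). \qed
\end{proof}

For $r=3$ the rhombus contains no such disk, and a finer argument is needed.

\begin{lemma}\label{lem:three}
If $r=3$, then $\bar S\ne T$.
\end{lemma}
\begin{proof}
Suppose that $\bar S=T$. Choose $w\in S$ over $(2,1)$ or $(1,2)$ with $h(w)$ as large as possible, say over $(2,1)$. Call $x\in S$ \emph{late} if $h(x)>h(w)$. By (S2), every neighbor in $S$ over $(2,1)$ or $(1,2)$ of a late vertex is a parent of that vertex.

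We claim that no vertex over $(3,1)$, $(1,3)$, $(2,0)$ or $(0,2)$ is late. By symmetry, it suffices to consider a late vertex $z$ over $(3,1)$. By (S1), $z$ has neighbors in $S$ over $(2,1)$ and over $(2,2)$, and the first is a parent. No pattern at $(3,1)$ contains both positions, since the other two neighbors $(3,0)$ and $(3,2)$ are each adjacent to one of them. So $z$ is a parent of its neighbor $y$ over $(2,2)$, and $y$ is late. By (S1), $y$ also has neighbors, and hence parents, over $(2,1)$ and $(1,2)$. The positions $(3,1)$, $(2,1)$ and $(1,2)$ lie on three different lines through $(2,2)$, contrary to (T2). This proves the claim.

We now show that the pattern $\theta$ of $w$ meets all three lines through $(2,1)$, which again contradicts (T2). By (S1), $w$ has a neighbor in $S$ over $(1,2)$. It is a parent by the choice of $w$, so $\theta$ meets the diagonal line.

By (S1), $w$ also has a neighbor $x\in S$ over $(1,1)$. If $x$ is a parent of $w$, then $\theta$ meets the horizontal line. Otherwise $w$ is a parent of $x$, and $x$ is late. By (S1), $x$ has a neighbor, and hence a parent, over $(1,2)$. The positions $(2,1)$ and $(1,2)$ are adjacent, so by (T2) the list of $x$ has only one name over $(2,1)$, namely that of $w$.

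Take $z\in S$ over $(3,1)$. By (S1), $x$ and $z$ have a common neighbor $w'\in S$ over $(2,1)$. It is a parent of $x$, so it has the same name as $w$. Thus $h(w')=h(w)$, and $w'$ has pattern $\theta$. By the claim $z$ is not late, so $z$ is a parent of $w'$. Hence $(3,1)$ is an entry of $\theta$, and $\theta$ meets the horizontal line in this case too.

The reflection $(i,j)\mapsto(3-j,3-i)$ fixes $(2,1)$ and $(1,2)$ and exchanges the horizontal and vertical directions. The reflected argument shows that $\theta$ meets the vertical line. \qed
\end{proof}

\begin{theorem}\label{thm:nolist}
For all integers $r\ge3$ and $N\ge1$ there is a weakly modular graph $G$ with $hb(G)=r/2$ in which every isometric subgraph with at most $N$ vertices has hyperbolicity at most $\min\{3,(r-1)/2\}$.

Consequently, for an integer or half-integer $\delta\ge0$, the $\delta$-hyperbolic graphs are characterized among weakly modular graphs by finitely many forbidden isometric subgraphs if and only if $\delta\le\frac12$.
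\end{theorem}
\begin{proof}
Let $G$ and $S$ be as above. Suppose that $S$ has a quadruple of defect at least $r$. By (\ref{eq:proj}) and Lemma \ref{lem:rhombus}, $\bar S$ contains the four corners. It then contains the boundary of $T$ and every row, so $\bar S=T$. This contradicts Lemma \ref{lem:three} if $r=3$, and Lemma \ref{lem:disk} if $r\ge4$.

Suppose that $hb(S)>3$. Then $hb(\bar S)>3$ by (\ref{eq:proj}). As an isometric subgraph of the triangular grid, $\bar S$ is bridged and hence weakly modular. So $\tau(\bar S)\ge4$ by Theorem \ref{thm:thin}. A slice in the grid lies on a grid line, so some slice of $\bar S$ contains a segment of length $4$. Apply the triangle condition in $\bar S$ to this segment, row by row, towards each end of the interval. We obtain the two full grid triangles of side $4$ on the segment. Their union contains a disk of radius $2$, contrary to Lemma \ref{lem:disk}. This proves the first statement.

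Let $\delta\ge1$, and suppose that a finite list of forbidden isometric subgraphs exists. Every graph embeds isometrically in its injective hull, which is a Helly graph of the same hyperbolicity \cite{Lan,DG}. Hence no member of the list is $\delta$-hyperbolic. Take $r=2\delta+1$, and let $N$ be the largest order of a member. Then $G$ is not $\delta$-hyperbolic and contains no member of the list, a contradiction.

For $\delta=0$, the frames in $\mathcal F_1$ induce $C_4$ and $K_4$ minus an edge, so Theorem \ref{thm:frames} gives a list of two graphs. For $\delta=\frac12$, recall that a weakly modular graph has convex disks if and only if it has no induced $C_4$ \cite{CO}. So $C_4$ and the six graphs of Bandelt and Chepoi \cite{BC03} form a list. \qed
\end{proof}

We have not determined the optimal diameter in Theorem \ref{thm:frames} for integers $\delta\ge1$, and we do not claim that every member of $\mathcal F_r$ is needed. We also leave open whether finite lists of isometric subgraphs exist for every $\delta$ in the smaller classes of pseudo-modular graphs and of bridged graphs.

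\end{document}
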